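\documentclass[amsmath,aps,a4paper,10pt]{revtex4}
\usepackage{amssymb}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{General Cosmological Solutions of $f(R)$ Theories via Hojman Symmetry:\\ Classification and Solutions beyond Quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hojman symmetry has been used to construct exact cosmological solutions of $f(R)$ theories. In the metric formalism it has supplied particular solutions of a few special theories, and it was later argued to add nothing to Noether symmetry. In this work, we determine all metric $f(R)$ theories whose flat vacuum cosmology has a Hojman charge in closed form. Here closed form allows any dependence on the velocity that obeys an algebraic differential equation. These theories form one hierarchy, labelled by rational functions, and the general solution of each is given by a linear equation of second order. The hierarchy contains every theory with a Noether charge polynomial in the velocities. We prove that it also contains families, with arbitrarily many parameters, that have no such charge of any degree and cannot be solved by quadratures. The examples include theories defined by the third Painlev\'e equation, an algebraic $f(R)$ solved by parabolic cylinder functions, and a theory solved by hypergeometric functions that has $f_R>0$ and $f_{RR}>0$ for all real $R$.
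\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Replacing the Einstein-Hilbert Lagrangian by a function $f(R)$ is one of the simplest ways to obtain accelerated expansion from gravity alone~\cite{review}. There are two versions of the theory. In the Palatini formalism, the Friedmann equation with a barotropic fluid is of first order, so every $f$ is solved by a quadrature. In the metric formalism there is an extra scalar degree of freedom, and general solutions are rare even without matter. We are concerned with the metric formalism.

Most of the known general solutions come from Noether symmetry. Without matter, the theory is equivalent to a scalar field with a potential. Fr\'e, Sagnotti and Sorin~\cite{FSS} found nine families of integrable potentials and a number of sporadic ones. Sokolov and Sorin~\cite{SS} classified the potentials with linear or quadratic integrals. They also derived the condition for a cubic integral and solved it in a wide class. Recently, Chiba and Houri~\cite{CH} classified the potentials whose Eisenhart lift has an extra conformal Killing vector independent of the lift coordinate. Linear and quadratic charges in the presence of a fluid were studied in~\cite{Pal,PBBP}. In all these works the conserved quantity is polynomial in the velocities, and the equations are then integrable by quadratures.

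Hojman symmetry~\cite{Hojman} offers another route. It was applied to a scalar field in~\cite{CR}, and to $f(R)$ theories by Wei, Li and Zou~\cite{WLZ}. In the metric formalism, with matter neglected, they recovered the power-law solution and obtained a new one, which they argued to be out of reach of Noether symmetry. Their equation of motion contains the scalar field as a prescribed function of the scale factor, so it describes a single trajectory of the field. Paliathanasis, Leach and Capozziello~\cite{PLC} then pointed out that this ansatz does not constrain the theory, and that Hojman's method is equivalent to Noether's theorem for generalized transformations. Two questions remain. Which theories have a usable Hojman charge on their whole phase space? Does any of them lie beyond the polynomial Noether charges?

We recall the theorem for one equation, $\ddot q={\cal F}(q,\dot q,t)$. A symmetry vector $X(q,\dot q,t)$ and a multiplier $\gamma$ are solutions of
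\be{eq1}
\frac{d^2X}{dt^2}-\frac{\partial{\cal F}}{\partial q}X-\frac{\partial{\cal F}}{\partial\dot q}\frac{dX}{dt}=0\,,\qquad
\frac{\partial{\cal F}}{\partial\dot q}=-\frac{d}{dt}\ln\gamma\,.
\ee
Given both, the Hojman charge
\be{eq2}
Q=\frac1\gamma\left[\frac{\partial(\gamma X)}{\partial q}+\frac{\partial}{\partial\dot q}\left(\gamma\,\frac{dX}{dt}\right)\right]
\ee
is conserved. Hojman took $\gamma=\gamma(q)$. We use the extension in which $\gamma$ may also depend on $\dot q$ and $t$~\cite{GG}.

In the present work we answer both questions for the flat universe without matter, which is the metric setting of~\cite{WLZ}. In Sec.~\ref{sec2} we find all theories with a closed-form Hojman charge, together with their general solutions (Result~1). We also give a criterion that excludes Noether charges of every degree and solvability by quadratures (Result~2). In Sec.~\ref{sec3} we construct theories that meet this criterion. To our knowledge, they are the first exactly solvable $f(R)$ or single-field cosmologies shown to lie beyond quadratures. Sec.~\ref{sec4} contains the concluding remarks.

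Several tools are borrowed. That the flat Friedmann equations reduce to an Abel equation is well known~\cite{Yurov,FSS}. The ladder of equations in Sec.~\ref{sec2a}, and the fact that it stops at the Schwarzian derivative, come from the Galois theory of first-order equations~\cite{Singer,Casale,Lei}. We give direct proofs because our coefficients are arbitrary analytic functions. The linear system of Sec.~\ref{sec2c} is of the isomonodromic type of Fuchs and Garnier~\cite{Garnier}. The Abel equations of Sec.~\ref{sec3c} belong to the inverse-Riccati class of Cheb-Terrab and Roche~\cite{CTR}.

\section{General cosmological solutions of $f(R)$ theory in the metric formalism}\label{sec2}

We set $8\pi G=1$ and consider the metric $ds^2=-dt^2+a^2d{\bf x}^2$, with $F=f_R>0$ and $f_{RR}\neq0$. In terms of $d\tilde t=\sqrt F\,dt$ and $\tilde a=\sqrt F\,a$, the vacuum equations are those of a canonical field $\phi=\sqrt{3/2}\,\ln F$ with potential $(FR-f)/(2F^2)$~\cite{review,WLZ}. It is convenient to define
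\be{eq3}
x=\frac32\ln F\,,\qquad N=3\ln\tilde a\,,\qquad V(x)=\frac{3(FR-f)}{2F^2}\,.
\ee
From now on a dot denotes $d/d\tilde t$, and subscripts that name a variable denote partial derivatives. With $W=\dot N$ and $P=\dot x$, the equations read
\be{eq4}
W^2=P^2+V\,,\qquad \dot W=-P^2\,,\qquad \dot P=-WP-\tfrac12V_x\,.
\ee
Conversely, $V$ gives the theory through
\be{eq5}
R=F\left(\tfrac43V+V_x\right),\qquad f=F^2\left(\tfrac23V+V_x\right),\qquad
f_{RR}^{-1}=\tfrac43V+3V_x+\tfrac32V_{xx}\,,
\ee
wherever the last expression is nonzero. A constant $V$ is the elementary case $f\propto R^2$. We assume that $V$ is analytic and not constant. In this section we work on an interval where $VV_x\neq0$, and shrink it when necessary.

\subsection{Hojman charges in closed form}\label{sec2a}

With $x$ as the time, Eqs.~(\ref{eq4}) become one equation of second order, valid for all trajectories,
\be{eq6}
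N_{xx}=\left(N_x^2-1\right)\left(1+\frac{V_x}{2V}N_x\right).
\ee
Using $V/P^2=N_x^2-1$ and $P_x=-W-V_x/(2P)$, one finds that $\gamma=e^NP^3/V$ is a multiplier. The right hand side of Eq.~(\ref{eq6}) does not contain $N$. Hence any conserved quantity $X$ is a symmetry vector, and its Hojman charge is $X+X_N$. Since $a$ can be rescaled freely, we consider charges of definite weight,
\be{eq7}
Q=e^{kN}\,\Phi(x,N_x)\,,\qquad k=const.
\ee
Every conserved quantity of this form is a Hojman charge if $k\neq-1$, and its square is one if $k=-1$. Such quantities always exist locally. The real question is whether one of them can be written down.

To make this precise, we introduce
\be{eq8}
\tau=\ln|V|\,,\qquad z=e^\theta=\frac{W-P}{W+P}\,,
\ee
and let a prime denote $d/d\tau$. The theory is described by the function $x(\tau)$. Eqs.~(\ref{eq4}) give
\be{eq9}
\theta'=v\equiv 2x'-\coth\frac\theta2\,,\qquad N'=-x'\coth\frac\theta2\,,\qquad P^2=V\sinh^2\frac\theta2\,.
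\ee
Let $\K$ be the field of rational functions of $z$ whose coefficients are arbitrary meromorphic functions of $\tau$. We call its elements simply rational. Note that $v$ and $P_\theta/P$ are rational.

We call a theory {\em Hojman solvable} if it has a non-constant charge (\ref{eq7}) such that $\Phi,\Phi_\theta,\Phi_{\theta\theta},\ldots$ satisfy some nonzero polynomial relation with coefficients in $\K$. This allows any analytic dependence on $F$. The velocity may enter through algebraic functions, integrals, and solutions of linear or nonlinear algebraic differential equations, composed in any finite way.

Let $D=\partial_\tau+v\,\partial_\theta+N'\partial_N$ be the derivative along trajectories. Consider the ladder
\begin{align}
DG&=0\,,\label{eq10}\\
D\mu&=-v_\theta\,\mu\,,\label{eq11}\\
Db&=-v_\theta\,b-v_{\theta\theta}\,,\label{eq12}\\
DT&=-2v_\theta\,T+\tfrac12v_{\theta\theta\theta}\,,\label{eq13}
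\end{align}
for functions of $\tau$ and $\theta$. On such functions $\partial_\theta D=D\partial_\theta+v_\theta\partial_\theta$. Hence a solution of each equation gives a solution of the next, through
\be{eq14}
\mu=G_\theta\,,\qquad b=\mu_\theta/\mu\,,\qquad T=\tfrac14b^2-\tfrac12b_\theta\,.
\ee
In particular, $G$ gives $T=-\frac12\{G,\theta\}$, where the braces denote the Schwarzian derivative. From Eq.~(\ref{eq9}) we also have
\be{eq15}
D\ln\left(e^NP\right)=-v_\theta\,.
\ee
Therefore a charge (\ref{eq7}) gives the solution $G=\Phi$ of Eq.~(\ref{eq10}) if $k=0$, and the solution $\mu=P\Phi^{-1/k}$ of Eq.~(\ref{eq11}) if $k\neq0$. In either case, the resulting $b$ and $T$ belong to the field generated over $\K$ by $\Phi$ and its $\theta$-derivatives.

\subsection{Reduction to a rational function}\label{sec2b}

We now show that in a Hojman solvable theory, Eq.~(\ref{eq13}) has a rational solution. The field just mentioned has finite transcendence degree over $\K$. So the derivatives $T_j=\partial_\theta^jT$ satisfy a polynomial relation. Differentiating Eq.~(\ref{eq13}) gives
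\be{eq16}
DT_j=-(j+2)\,v_\theta T_j-\tfrac12j(j+3)\,v_{\theta\theta}T_{j-1}+\cdots,
\ee
where the dots are of degree at most one in $T_0,\ldots,T_{j-2}$, with rational coefficients. Regard the $T_j$ as indeterminates, so that Eq.~(\ref{eq16}) defines a derivation $D$ of $\K[T_0,T_1,\ldots]$. The order of a polynomial is the largest $j$ for which $T_j$ occurs in it. A polynomial $\Pi\notin\K$ is a Darboux polynomial if $D\Pi=\Lambda\Pi$ with $\Lambda\in\K$.

Darboux polynomials exist. Indeed, let $\Pi$ be an irreducible relation of lowest order satisfied by our $T$. Then $D\Pi$ is a relation of no higher order, so $\Pi$ divides it. Since $D$ does not raise the degree, the quotient lies in $\K$.

Among all Darboux polynomials choose one of lowest order $n$, and write it as $\Pi=\Pi_dT_n^d+\Pi_{d-1}T_n^{d-1}+\cdots$. The coefficient of $T_n^d$ in $D\Pi=\Lambda\Pi$ shows that $D\Pi_d$ is a rational multiple of $\Pi_d$. Thus $\Pi_d\in\K$ by minimality, and we may take $\Pi_d=1$. Then $\Lambda=-d(n+2)v_\theta$, and the coefficient of $T_n^{d-1}$ gives
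\be{eq17}
DE=-(n+2)\,v_\theta E\,,\qquad E\equiv T_n+\Pi_{d-1}/d\,.
\ee
If $n=0$, this says that $-\Pi_{d-1}/d\in\K$ solves Eq.~(\ref{eq13}), as required.

If $n\geq1$, differentiate Eq.~(\ref{eq17}) with respect to $T_{n-1}$ and use Eq.~(\ref{eq16}). One finds that the polynomial
\be{eq18}
b=-\frac{2}{n(n+3)}\,\frac{\partial E}{\partial T_{n-1}}
\ee
solves Eq.~(\ref{eq12}). If $b\in\K$, Eq.~(\ref{eq14}) gives a rational $T$. Otherwise $b$ has some order $m<n$. Differentiating Eq.~(\ref{eq12}) with respect to $T_m$, we see that $A=\partial b/\partial T_m\neq0$ obeys $DA=(m+1)v_\theta A$. By minimality $A\in\K$. Then $\mu=A^{-1/(m+1)}$ solves Eq.~(\ref{eq11}) and has a rational logarithmic derivative, so Eq.~(\ref{eq14}) again gives a rational $T$. This completes the argument.

\subsection{All solvable theories and their general solutions}\label{sec2c}

Conversely, let $T$ be a rational solution of Eq.~(\ref{eq13}), and consider the linear system
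\be{eq19}
\psi_{\theta\theta}=T\psi\,,\qquad \psi_\tau=-v\psi_\theta+\tfrac12v_\theta\psi\,.
\ee
Its compatibility condition is exactly Eq.~(\ref{eq13}). So it has two independent solutions $\psi_1$ and $\psi_2$. The second equation reads $D\psi=\frac12v_\theta\psi$. Together with Eq.~(\ref{eq15}), it shows that
\be{eq20}
C_i=\left(\tilde a^3P\right)^{1/2}\psi_i(\tau,\theta)\,,\qquad i=1,2\,,
\ee
are conserved. They are symmetry vectors of Eq.~(\ref{eq6}), with Hojman charges $\frac32C_i$ in closed form. Their Jacobian with respect to $(N,\theta)$ is $\frac12\tilde a^3P(\psi_1\psi_{2,\theta}-\psi_2\psi_{1,\theta})\neq0$. Hence Eq.~(\ref{eq20}) is the general solution. The relation $C_2\psi_1=C_1\psi_2$ fixes the velocity as a function of $F$, either of Eqs.~(\ref{eq20}) then fixes the scale factor, and $dt=dx/(\sqrt F\,P)$ fixes the time.

It remains to find all pairs $(x,T)$. Write Eq.~(\ref{eq13}) as
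\be{eq21}
T_\tau={\cal L}[T]\equiv-vT_\theta-2v_\theta T+\tfrac12v_{\theta\theta\theta}\,,
\ee
and expand it at $\theta=0$, where $v=-2/\theta+2x'-\theta/6+\theta^3/360+\cdots$. A pole of $T$ of order $m>2$ would leave an uncancelled pole of order $m+2$. So $T=\sum_{j\geq-2}t_j\theta^j$, and
\begin{align}
{\cal L}[T]={}&\frac{6-8t_{-2}}{\theta^4}+\frac{4x't_{-2}-6t_{-1}}{\theta^3}+\frac{2x't_{-1}-4t_0}{\theta^2}+\frac{t_{-1}/6-2t_1}{\theta}\nonumber\\
&+\left(\frac{t_0}{3}-2x't_1-\frac{t_{-2}}{90}+\frac1{120}\right)+O(\theta)\,.\label{eq22}
\end{align}
The first three terms force
\be{eq23}
T=\frac{3}{4\theta^2}+\frac\sigma\theta+\sigma^2+O(\theta)\,,\qquad x'=2\sigma\,.
\ee
Thus $z=1$ is an apparent singularity of Eq.~(\ref{eq19}), with exponents $-\frac12$ and $\frac32$ and no logarithm. We call any $T\in\mathbb{C}(z)$ with the expansion (\ref{eq23}) and $\sigma\neq0$ a {\em seed}.

Let ${\cal M}$ be the set of seeds whose poles at $z=0,\infty$ have orders at most $m_0,m_\infty$, and whose other poles $z_j\neq1$ have prescribed orders $m_j$. It is a finite-dimensional manifold. Its coordinates are $\sigma$, the $z_j$, and the coefficients of the principal parts. Its tangent vectors are the functions in $\mathbb{C}(z)$ that have poles of orders at most $m_0$, $m_\infty$ and $m_j+1$ at these points, behave as $\delta\sigma/\theta+2\sigma\,\delta\sigma+O(\theta)$ at $z=1$, and have no other pole.

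Now put $x'=2\sigma$ in $v$. Since $v$ and its $\theta$-derivatives are regular away from $z=1$, including at $0$ and $\infty$, the function ${\cal L}[T]$ has the allowed pole orders. By Eq.~(\ref{eq22}), it has the required form at $z=1$, with $\delta\sigma=\sigma/6-2t_1$. Therefore ${\cal L}$ is an analytic vector field on ${\cal M}$, and
\be{eq24}
T'={\cal L}[T]\,,\qquad x'=2\sigma
\ee
is a closed finite system of ordinary differential equations. Any seed, together with a value $x_0$ and a value $V(x_0)\neq0$, determines a unique local solution. Real data give a real potential. Conversely, every rational solution of Eq.~(\ref{eq13}) is such an orbit, away from a discrete set of values of $\tau$. We have proved the following.

\medskip\noindent{\bf Result 1.} {\em A metric $f(R)$ theory is Hojman solvable if and only if Eq.~(\ref{eq13}) has a rational solution. This holds if and only if its potential is generated locally from a seed by Eq.~(\ref{eq24}). The general flat vacuum solution is then given by Eqs.~(\ref{eq19}) and (\ref{eq20}). In every other theory, no non-constant charge (\ref{eq7}) satisfies an algebraic differential equation in the velocity.}\medskip

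For later use, we separate the pole at $z=1$ by writing
\be{eq25}
T=\frac{3}{16\sinh^2(\theta/2)}+\frac{x'}{4}\coth\frac\theta2+S\,.
\ee
Then $S$ is regular at $z=1$, and Eqs.~(\ref{eq22}) and (\ref{eq23}) become
\be{eq26}
S\big|_{z=1}=\frac{4x'^2+1}{16}\,,\qquad x''=-4S_\theta\big|_{z=1}\,.
\ee

\subsection{Comparison with Noether symmetry}\label{sec2d}

By a {\em Noether charge} we mean a conserved quantity, without explicit time dependence, that is polynomial in the velocities and analytic in $(N,x)$. It may have any degree. It need only be conserved on the constraint $W^2=P^2+V$, where it must not be constant. This includes the charges given by Killing tensors of every rank. If arbitrary velocity dependence were allowed, every conserved quantity would be Noetherian (cf.~\cite{PLC}).

A Noether charge implies a rational solution of Eq.~(\ref{eq12}). By time reversal, its even and odd parts in the velocities are conserved separately. On the constraint, such a part is a Killing tensor of the metric $e^{2N}V(dN^2-dx^2)$. The Killing tensors of a given rank form a finite-dimensional space, on which $\partial_N$ acts. Taking an eigenvector modulo constants, we get a non-constant charge $e^{kN}\Phi$, or a charge $N+\Phi$ with $\Phi$ even. Here $\Phi$ is a Laurent polynomial in $z^{1/2}$ of definite parity. The corresponding solution of Eq.~(\ref{eq11}) is $P\Phi^{-1/k}$ for $k\neq0$, $\Phi_\theta$ for $k=0$, and $Pe^{-\Phi}$ in the last case. In each case $b=\mu_\theta/\mu$ is rational. In particular, all the theories with Noether charges belong to the hierarchy of Result~1.

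We say that a theory is {\em solvable by quadratures} if it has a non-constant charge (\ref{eq7}) with $\Phi$ Liouvillian. That is, $\Phi$ lies in a tower of fields over $\K$, where each step $\mathbb{L}\subset\mathbb{L}(\omega)$ is algebraic, or has $\omega_\tau,\omega_\theta\in\mathbb{L}$, or has $\omega_\tau/\omega,\,\omega_\theta/\omega\in\mathbb{L}$. This also implies a rational $b$, by Singer's argument~\cite{Singer}. A solution $b$ lies in the tower, and we move it down one step at a time. In an algebraic step, average over the conjugates. In a transcendental step, expand $b=\sum_{j\leq m}b_j\omega^j$ with $b_j\in\mathbb{L}$. Then $b_0$ solves Eq.~(\ref{eq12}), except possibly when $\omega$ is an integral and $m>0$. In that case $b_m$ solves Eq.~(\ref{eq11}), and we use $b_{m,\theta}/b_m$.

So it suffices to exclude a rational $b$. Let $T$ be a rational solution of Eq.~(\ref{eq13}). At fixed $\tau$, regard $\psi_{\theta\theta}=T\psi$ as an equation on the $z$-sphere. Pole orders and exponents refer to its normal form in a local coordinate. Suppose that, for all $\tau$ outside a discrete set:
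\begin{itemize}
\item[(a)] no solution has a rational logarithmic derivative;
\item[(b)] there is no pole of odd order $\geq3$, and no regular singular point with exponent difference in $\mathbb{Z}+\frac12$;
\item[(c)] the equation is not a pullback by a rational map ramified at $z=1$. That is, there are no rational functions $\varpi(z)$ and $T_*$, with $\varpi$ ramified at $z=1$, such that $T=-\frac12\{\varpi,\theta\}+T_*(\varpi)\,\varpi_\theta^2$.
\end{itemize}
We claim that $T$ is then the only rational solution of Eq.~(\ref{eq13}). Suppose that $\hat T$ is another, and put $\mu^2=T-\hat T$. Then $\mu$ solves Eq.~(\ref{eq11}), and Eq.~(\ref{eq14}) gives a rational solution $T^{(\mu)}$ of Eq.~(\ref{eq13}). Hence $G=(T-T^{(\mu)})/\mu^2$ is a rational solution of Eq.~(\ref{eq10}). There are two cases.

If $G$ is a constant $c$, then $\psi=\mu^{-1/2}\exp(\sqrt c\int\mu\,d\theta)$ solves $\psi_{\theta\theta}=T\psi$. By (a), $c\neq0$ and $\mu$ has a branch point. In a local coordinate $\zeta$ there, $\mu^2d\theta^2\sim\zeta^m d\zeta^2$ with $m$ odd. For $m\leq-3$ the equation has a pole of order $|m|$. For $m\geq-1$ it has a regular singular point with exponent difference $1+m/2$. Both contradict (b).

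If $G$ is not constant, then $G_1=(T+\frac12\{G,\theta\})/G_\theta^2$ is also a rational solution of Eq.~(\ref{eq10}). Fix a generic $\tau$. By L\"uroth's theorem, $\mathbb{C}(G,G_1)=\mathbb{C}(\varpi)$ for some $\varpi\in\mathbb{C}(z)$. The chain rule for the Schwarzian then shows that the equation is a pullback by $\varpi$. Near $\theta=0$ the trajectories obey $d\tau/d\theta=-\theta/2+O(\theta^2)$. So the trajectory through $(\tau,\theta)$ returns to the same $\tau$ at $-\theta+O(\theta^2)$. Both $G$ and $G_1$, and hence $\varpi$, take equal values at these two points. Thus $\varpi$ is ramified at $z=1$, which contradicts (c).

This proves the claim. If a rational $b$ existed, uniqueness would give $T=\frac14b^2-\frac12b_\theta$. Then $\exp(-\frac12\int b\,d\theta)$ would be a solution violating (a). We conclude as follows.

\medskip\noindent{\bf Result 2.} {\em If a rational solution $T$ of Eq.~(\ref{eq13}) satisfies (a), (b) and (c), then it is the only rational solution. The theory is Hojman solvable, but it has no Noether charge of any degree and is not solvable by quadratures.}\medskip

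To check (c) we will use standard facts about a pullback of degree $d\geq2$. At a point of local degree $\ell$, an exponent difference is multiplied by $\ell$, and a pole of order $m\geq3$ becomes one of order $\ell(m-2)+2$. Logarithmic singular points correspond to logarithmic ones. Finally, the total ramification $\sum(\ell-1)$ equals $2d-2$.

\section{New solutions}\label{sec3}

\subsection{Painlev\'e III theories}\label{sec3a}

Let $S$ have poles only at $z=0$ and $z=\infty$,
\be{eq27}
S=A_2z^2+A_1z+S_0+B_1z^{-1}+B_2z^{-2}\,,
\ee
with $S_0$ fixed by Eq.~(\ref{eq26}). We have $v=2x'-1-2/z+\cdots$ at infinity and $v=2x'+1+2z+\cdots$ at zero. Eq.~(\ref{eq21}) then gives $A_j'=j(1-2x')A_j$ and $B_j'=j(1+2x')B_j$ for $j=1,2$. With $w=e^{2x}=F^3$, the solution is
\be{eq28}
B_1=\frac{k_1Vw}{8}\,,\quad A_1=-\frac{k_2V}{8w}\,,\quad B_2=\frac{k_3V^2w^2}{16}\,,\quad A_2=-\frac{k_4V^2}{16w^2}\,,
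\ee
where the $k_i$ are constants. The remaining equation in (\ref{eq26}) becomes
\be{eq29}
\left(V\frac{d}{dV}\right)^2\ln w=V\left(k_1w+\frac{k_2}{w}\right)+V^2\left(k_3w^2+\frac{k_4}{w^2}\right).
\ee
This is the third Painlev\'e equation. {\em Whenever $F^3$, as a function of $V$, solves Eq.~(\ref{eq29}), the theory is Hojman solvable, and Eqs.~(\ref{eq20}), (\ref{eq25}), (\ref{eq27}) and (\ref{eq28}) give its general solution.}

Let $k_3k_4\neq0$. The equation for $\psi$ has poles of order four at $z=0$ and $z=\infty$, so (b) holds. Up to sign, the residues of $\sqrt T\,d\theta$ at these points are
\be{eq30}
\Theta_0=\frac{k_1}{4\sqrt{k_3}}\,,\qquad \Theta_\infty=-\frac{k_2}{4\sqrt{-k_4}}\,.
\ee
Apart from exponential factors, the formal solutions behave as $z^{1/2\pm\Theta_0}$ at zero and $z^{-1/2\pm\Theta_\infty}$ at infinity. A solution with a rational logarithmic derivative would be an exponential factor times $z^{1/2\pm\Theta_0}(z-1)^{-1/2}$ times a polynomial. This requires $\Theta_0+\Theta_\infty$ or $\Theta_0-\Theta_\infty$ to lie in $\mathbb{Z}+\frac12$.

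In a pullback, the set $\{0,\infty\}$ is the full preimage of its image. At each of its points, $\ell(m-2)+2=4$ leaves $\ell=1$ or $\ell=2$. If $\ell=2$, the local equation is even in a suitable coordinate and the residue vanishes. If $\ell=1$ at both points, then $d\geq2$ forces them to have the same image, so $\Theta_0=\pm\Theta_\infty$. Therefore Result~2 applies whenever
\be{eq31}
\Theta_0\Theta_\infty\left(\Theta_0^2-\Theta_\infty^2\right)\neq0\,,\qquad \Theta_0\pm\Theta_\infty\notin\mathbb{Z}+\tfrac12\,.
\ee

For $k_3=-k_4=1$ and $k_1+k_2=4n$ with $n\in\mathbb{Z}$, Eq.~(\ref{eq29}) has a rational solution, generated from $w=1$ by B\"acklund transformations~\cite{Murata}. It is real for real $k_1$. Here $\Theta_0-\Theta_\infty=n$, so Eq.~(\ref{eq31}) holds for all $n\neq0$ and all irrational $k_1$. By Eq.~(\ref{eq5}), $f$ is then an algebraic function of $R$. {\em Thus there are infinitely many one-parameter families of algebraic $f(R)$ that are Hojman solvable, and whose generic members have no Noether charge and are not solvable by quadratures.}

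\subsection{An algebraic $f(R)$ solved by parabolic cylinder functions}\label{sec3b}

The simplest example, in suitable units, is
\be{eq32}
V=\epsilon+\tanh x=\epsilon+\tanh\left(\sqrt{3/2}\,\phi\right),
\ee
where $\epsilon$ is a constant. This is the linear $\alpha$-attractor potential of~\cite{AKLV} at $\alpha=1/9$. By Eq.~(\ref{eq5}), the theory is
\be{eq33}
R=\frac{4F}{3}\left[\epsilon+\frac{F^3-1}{F^3+1}+\frac{3F^3}{(F^3+1)^2}\right],\qquad
f=\frac{2F^2}{3}\left[\epsilon+\frac{F^3-1}{F^3+1}+\frac{6F^3}{(F^3+1)^2}\right].
\ee
It has $f_{RR}^{-1}=\frac43V+3(1-\tanh x)/\cosh^2x$. So for $\epsilon>1$ it is defined for all $R>0$, with $f_R>0$ and $f_{RR}>0$. It interpolates between $3R^2/[8(\epsilon-1)]$ at low curvature and $3R^2/[8(\epsilon+1)]$ at high curvature.

Here $x'=V\cosh^2x$, and differentiating once more gives
\be{eq34}
2x''=V\left(\frac{2+\epsilon}{2}\,w+\frac{2-\epsilon}{2w}\right)+\frac{V^2}{4}\left(w^2-\frac1{w^2}\right).
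\ee
This is Eq.~(\ref{eq29}), with $\Theta_0=(\epsilon+2)/4$ and $\Theta_\infty=(\epsilon-2)/4$. Condition (\ref{eq31}) holds for every non-integer $\epsilon$.

The general solution can be obtained directly and globally. Define
\be{eq35}
Y=W\cosh x+P\sinh x\,,\qquad r=-P\cosh x-W\sinh x\,.
\ee
For any potential, Eqs.~(\ref{eq4}) give $Y^2-r^2=V$, $\dot Y=-\frac12V_x\sinh x$ and $\dot r=\frac12V_x\cosh x$. For the potential (\ref{eq32}), $\dot r=1/(2\cosh x)>0$, so $r$ is a time variable on every solution, and
\be{eq36}
\frac{dY}{dr}=-\tanh x=\epsilon+r^2-Y^2\,.
\ee
The substitution $Y=\chi_r/\chi$ turns this Riccati equation into Weber's equation,
\be{eq37}
\chi_{rr}=(r^2+\epsilon)\chi\,,\qquad
\chi=c_1\,U\!\left(\tfrac\epsilon2,\sqrt2\,r\right)+c_2\,U\!\left(\tfrac\epsilon2,-\sqrt2\,r\right).
\ee
The two parabolic cylinder functions are independent unless $\epsilon$ is a negative odd integer. Moreover, $\dot N+\dot x\tanh x=Y/\cosh x=2Y\dot r$. Hence $\tilde a^3\cosh x=\chi^2$, once the normalization of $\chi$ is chosen. Using $a^3=\tilde a^3e^{-x}$ and $F^3=e^{2x}$, we obtain
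\be{eq38}
a^3=(r^2+\epsilon+1)\chi^2-\chi_r^2\,,\qquad
a^3F^3=\chi_r^2-(r^2+\epsilon-1)\chi^2\,,\qquad
dt=\left(F+F^{-2}\right)dr\,.
\ee
The steps are reversible on any interval of $r$ where the first two right hand sides are positive.

{\em Eqs.~(\ref{eq37}) and (\ref{eq38}) give all flat vacuum cosmologies of the theory (\ref{eq33}). For non-integer $\epsilon$, this theory has no Noether charge of any degree and is not solvable by quadratures.}

\subsection{Hypergeometric solutions}\label{sec3c}

Let $L(s)$ and $M(s)$ be polynomials of degree at most two, and define a potential parametrically by
\be{eq39}
d\tau=\frac12\left(\frac1L-\frac1M\right)ds\,,\qquad
dx=\frac12\,d\ln\left|\frac ML\right|+\frac14\left(\frac1L+\frac1M\right)ds\,.
\ee
Substituting $z=yM/L$ in Eq.~(\ref{eq9}), we find
\be{eq40}
\frac{ds}{dy}=\frac{L(s)-M(s)\,y}{y(1-y)}\,.
\ee
This is a Riccati equation for $s(y)$ with regular singular points $0$, $1$ and $\infty$. It is solved by Gauss hypergeometric functions, so all these theories are Hojman solvable.

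Take $L=1/\lambda$, $M=s^2/\lambda$ and $s=e^u$, with $\lambda>0$. Then
\be{eq41}
V=V_0\,e^{\lambda\cosh u}\,,\qquad x=u+\frac\lambda2\sinh u\,,\qquad V_0>0\,.
\ee
This potential is analytic on the whole line. Its only extremum is a minimum at $u=0$, which is a stable de Sitter vacuum.

Let us check that it defines a theory for all $R$ when $\lambda\leq2$. Put $\eta=1/(2+\lambda\cosh u)$ and $h=V_x/(2V)=\lambda\eta\sinh u$. Then
\be{eq42}
f_{RR}^{-1}=\tfrac23V\left[(2+3h)(1+3h)+\tfrac92h_x\right],\qquad
h_x=2\lambda(2\cosh u+\lambda)\eta^3=2(1-h^2)\eta-4\eta^2\,.
\ee
We have $h_x>0$. The product $(2+3h)(1+3h)$ is at least $-\frac14$, and is negative only for $-\frac23<h<-\frac13$. From $h^2=(1-2\eta)^2-\lambda^2\eta^2$ and $\lambda\leq2$ we get $\frac14(1-h^2)\leq\eta\leq\frac12(1-|h|)$. In this range the last expression in Eq.~(\ref{eq42}) decreases with $\eta$. So $h_x\geq|h|(1-|h|)^2\geq\frac2{27}$ wherever the product is negative, and hence $f_{RR}>0$ everywhere. Finally, $R=\frac23FV(2+3h)\to\pm\infty$ as $u\to\pm\infty$. Thus $f$ is analytic for all real $R$.

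The substitution $s=\lambda(1-y)\chi_y/\chi$ turns Eq.~(\ref{eq40}) into
\be{eq43}
y(1-y)\left[(1-y)\chi_y\right]_y=\nu^2\chi\,,\qquad \nu=1/\lambda\,.
\ee
Its exponents are $(0,1)$, $(\nu,-\nu)$ and $(0,0)$ at $y=0$, $1$ and $\infty$. For $2\nu\notin\mathbb{Z}$, the expanding solutions are therefore
\begin{gather}
\chi=\sum_\pm c_\pm|1-y|^{\pm\nu}\,{}_2F_1(\pm\nu,\pm\nu;1\pm2\nu;1-y)\,,\qquad e^u=\lambda(1-y)\frac{\chi_y}{\chi}>0\,,\label{eq44}\\
\tilde a^3=\sqrt{\frac yV}\,\left|\chi\chi_y\right|\,,\qquad
d\tilde t=\frac{(2+\lambda\cosh u)\,dy}{\lambda(1-y)\sqrt{Vy}}\,,\qquad y>0\,.\label{eq45}
\end{gather}
The time follows from $d\tilde t=dx/P$ with $P=\sqrt V(1-z)/(2\sqrt z)$. For the scale factor, note that the logarithmic $y$-derivative of the right hand side and $dN/dy$ from Eq.~(\ref{eq9}) both equal
\[
\frac{1+s^2y}{y(1-y)}\left(\frac1{\lambda s}+\frac{1+s^{-2}}4\right).
\]
The only other expanding solutions have $y\equiv1$, that is, $W=\sqrt V\cosh u$.

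To apply Result~2, let $\chi_1,\chi_2$ be independent solutions of Eq.~(\ref{eq43}) and put $g_i=\lambda(1-y)\chi_{i,y}-s\chi_i$. Then $G=g_1/g_2$ is conserved, and $T=-\frac12\{G,\theta\}$ is rational. At fixed $s\neq1$, the singular points are $z=1$, the point $y=1$ with exponent difference $2\nu$, and the logarithmic points $y=0,\infty$ with exponent difference zero. Let $\lambda$ be irrational. Then (b) holds. So does (a), because the exponents of a solution with a rational logarithmic derivative would have a rational sum.

In a pullback, $y=1$ is the only preimage of its image, so it contributes $d-1$ to the total ramification. The two logarithmic points must then have the same image, since otherwise they would contribute $2d-2$ more. So they contribute $d-2$, and the remaining unit is used by $z=1$. A third singular point downstairs would produce a further singular point upstairs, so there are only two. Their monodromies would be inverse to each other. This is impossible, since one is logarithmic and the other has an irrational exponent difference. Hence (c) holds.

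{\em For irrational $\lambda\in(0,2)$, the theory (\ref{eq41}) has $f_R>0$ and $f_{RR}>0$ for all real $R$, a stable de Sitter vacuum, and the general solution (\ref{eq44}), (\ref{eq45}). It has no Noether charge and is not solvable by quadratures.}

\subsection{Families with arbitrarily many parameters}\label{sec3d}

Finally, for any $n\geq1$, take
\be{eq46}
S=S_0+\sum_{j=1}^n\left[\frac{\delta_j^2-1}{16\sinh^2\frac{\theta-\theta_j}{2}}+\frac{\rho_j}{2}\coth\frac{\theta-\theta_j}{2}\right].
\ee
Expanding Eq.~(\ref{eq21}) at $\theta_j$ shows that $\delta_j$ is constant and that
\be{eq47}
\theta_j'=v(\theta_j)\,,\qquad
\rho_j'=-\rho_j\,v_\theta(\theta_j)-\tfrac14(\delta_j^2-1)\,v_{\theta\theta}(\theta_j)\,.
\ee
Together with Eq.~(\ref{eq26}), these equations determine the potential. The seed has the $3n+1$ parameters $x'$, $\theta_j$, $\delta_j$ and $\rho_j$.

The linear equation is Fuchsian. Its exponent differences are $2$ at $z=1$, $\delta_j$ at $\theta_j$, and constants $\delta_0,\delta_\infty$ at $z=0,\infty$, where
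\be{eq48}
\delta_\infty^2-\delta_0^2=2x'+4\sum_j\rho_j\,,\qquad \delta_\infty^2+\delta_0^2=8S_0\,.
\ee
The Jacobian of the right hand sides with respect to $(x',\rho_1)$ is $-8v(\theta_1)$, which is generically nonzero. So for almost every seed, the numbers $1,\delta_0,\delta_\infty,\delta_1,\ldots,\delta_n$ are linearly independent over $\mathbb{Q}$.

For such a seed (b) holds. So does (a), since a solution with a rational logarithmic derivative would make a signed sum of the $\delta$'s an integer. In a pullback, each of the $n+2\geq3$ points with irrational exponent difference would be the only preimage of its image. The total ramification would then be at least $3(d-1)>2d-2$, so (c) holds. By the uniqueness in Result~2, different seeds of this kind, with the same $x_0$ and $V(x_0)$, give different potentials.

{\em For every $n$, there is a $(3n+1)$-parameter family of Hojman solvable theories, almost all of which have no Noether charge of any degree and are not solvable by quadratures.}

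\section{Concluding remarks}\label{sec4}

In this work, we have applied Hojman symmetry to the full flat vacuum dynamics of metric $f(R)$ theories. A closed-form charge exists exactly when Eq.~(\ref{eq13}) has a rational solution. All such theories are generated from rational seeds by the finite system (\ref{eq24}), and the linear system (\ref{eq19}) gives their general solutions. The same statements hold for a canonical scalar field in general relativity.

Compared with~\cite{WLZ}, particular solutions of special theories are replaced by general solutions of the whole solvable class. Compared with~\cite{FSS,SS,CH}, no restriction is placed on the degree of the charge, and it need not be polynomial. The theories of Sec.~\ref{sec3} cannot be reached by extending those searches to Killing tensors of higher rank. In this precise sense, the expectation of~\cite{WLZ} that Hojman symmetry leads to new exact solutions is correct. This is consistent with~\cite{PLC}, since the generalized Noether symmetries associated with our charges are transcendental in the velocities.

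Our results have three limitations. First, the classification is local in $F$, although the solutions in Secs.~\ref{sec3b} and \ref{sec3c} are global. Second, we have no bound on the number or orders of the poles of $T$. So Result~1 generates all solvable theories, but it is not an algorithm for testing a given $f(R)$. Third, matter has been neglected. With a fluid the reduced phase space has three dimensions, and the argument of Sec.~\ref{sec2b} does not apply. The corresponding question raised in~\cite{WLZ} is not settled here.

\end{document}
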